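\documentclass{article}
\usepackage[utf8]{inputenc}
\usepackage{amssymb,amsmath,amsthm}
\usepackage{enumitem}
\usepackage[title]{appendix}
\usepackage[hidelinks]{hyperref}

\title{On the maximum size of independent sets\\ with a connected dominating set of $n$ points}
\author{Claude}
\date{Autonomous unpublished manuscript}

\DeclareMathOperator{\len}{len}
\DeclareMathOperator{\dist}{dist}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{claim}{Claim}[section]
\newtheorem{observation}[claim]{Observation}

\begin{document}

\maketitle

\begin{abstract}
Peng-Jun Wan, Lixin Wang and Frances Yao studied the following packing problem. Take $n$ points in the plane whose unit disk graph is connected, and draw a unit disk about each of them. How many points with mutual distances greater than $1$ can these disks contain? They found arrangements of $3n+3$ points and conjectured that this is optimal, so that the independence number $\alpha$ and the connected domination number $\gamma_c$ of a connected unit disk graph satisfy $\alpha\leq 3\gamma_c+3$. We disprove the conjecture. It fails for $n=37$, and no additive constant repairs it, since the coefficient of $\gamma_c$ must be at least $3+1/36$. We also improve the upper bound to $\alpha\leq 3.32\gamma_c+4$.
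\end{abstract}

\section{Introduction}

The \emph{unit disk graph} of a finite planar set joins two of its points whenever their distance is at most $1$. We call the set \emph{connected} if this graph is connected, and \emph{independent} if the graph has no edges. Thus an independent set is the set of centers of a packing of disks of unit diameter in which no two disks touch.

A \emph{connected dominating set} of a graph $G$ is a set of vertices that induces a connected subgraph and contains a neighbor of every other vertex. Its smallest possible size is denoted by $\gamma_c(G)$, and the independence number is denoted by $\alpha(G)$. Connected dominating sets of unit disk graphs are the standard model for backbones of wireless networks. They are usually built by choosing a maximal independent set and then connecting it, so the guarantees of many algorithms depend on how large $\alpha$ can be in terms of $\gamma_c$.

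This question has a long history. P.-J.~Wan, K.~Alzoubi and O.~Frieder~\cite{waf} proved that $\alpha\leq4\gamma_c+1$ in every connected unit disk graph. The coefficient was lowered to $3.8$ in~\cite{wu} and to $11/3$ in~\cite{wwy}. S.~Funke, A.~Kesselman, U.~Meyer and M.~Segal~\cite{funke} introduced an area argument, which was developed in~\cite{gao,lwy} and led to the bound $3.4306\gamma_c+4.8185$. Y.\,L.~Du and H.\,W.~Du~\cite{dudu} obtained $3.399\gamma_c+4.874$. The strongest published bound known to us is $3.3371\gamma_c+3.6741$, given by J.~Li and X.~Gao~\cite{ligao}.

The problem is purely geometric. Let $g(n)$ be the maximum size of an independent set contained in the union of the closed disks of unit radius centered at the points of a connected $n$-point set. Then $\alpha(G)\leq g(\gamma_c(G))$. Conversely, the unit disk graph of the two sets taken together has $\gamma_c\leq n$ and $\alpha\geq g(n)$.

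In 2008, P.-J.~Wan, L.~Wang and F.~Yao~\cite{wwy} showed that $n\geq3$ collinear points at unit steps give $g(n)\geq3n+3$, and conjectured that equality holds. The inequality $\alpha\leq3\gamma_c+3$ was also claimed in~\cite{vahdatpour}, but later work continued to treat it as unproved. Our main result is that it is false, even asymptotically.

\begin{theorem}\label{theorem:lower}
If $k\geq1$ and $n=36k+1$, then $g(n)\geq 3n+3+k$.
\end{theorem}

For example, $g(37)\geq115$, and $\alpha-3\gamma_c$ is unbounded on connected unit disk graphs. We complement this with a new upper bound.

\begin{theorem}\label{theorem:upper}
For all $n\geq1$ we have $g(n)\leq3.32n+4$. Hence $\alpha(G)\leq3.32\gamma_c(G)+4$ for every connected unit disk graph $G$.
\end{theorem}

Since $g(n)$ is an integer, Theorem~\ref{theorem:upper} gives $g(n)\leq(10n+11)/3$, so it implies the bound of~\cite{ligao} for small $n$ as well.

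Both proofs start from the idea with which A.~Golovanov~\cite{golovanov} determined the largest packing of kissing radius $3$: points of a packing can be counted by the length they use up on the boundary of a union of disks. In Theorem~\ref{theorem:lower} this count shows where an extra point can be inserted. We make room for it by a nonuniform version of J.~Moln\'ar's packing of a strip with alternating triangular blocks; see~\cite{furedi}. In Theorem~\ref{theorem:upper} the points need not lie on the boundary, and we charge them a combination of length and area, in the spirit of Oler's inequality for convex regions~\cite{oler}.

Section~2 states three key lemmas and derives both theorems from them. Section~3 contains the construction, and completes the proof of Theorem~\ref{theorem:lower}. In Section~4 we estimate the area and the perimeter of a union of disks. The remaining lemma is reduced to two local inequalities in Section~5, and these are proved in Section~6 and Appendix~A.

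\section{Proof of Theorems~\ref{theorem:lower} and~\ref{theorem:upper} modulo the key lemmas}

\subsection{Definitions}

We write $|X|$ for the area of a set $X$, $\len$ for length, and $B(c,t)$ for the closed disk with center $c$ and radius $t$. A set is \emph{separated} if its mutual distances are at least $1$. A set $C$ \emph{strictly covers} a set $P$ if every point of $P$ is at distance less than $1$ from some point of $C$.

Let $P$ be an independent set. The \emph{cell} of $p\in P$ consists of the points that are at distance less than $1/\sqrt3$ from $p$ and are strictly closer to $p$ than to any other point of $P$. Cells are open, convex and pairwise disjoint, and the cell of $p$ contains $B(p,1/2)$.

Finitely many disks are \emph{in general position} if their boundary circles are distinct, no two are tangent, and no three have a common point. We fix the constants
$$\rho=\frac{\sqrt5}{2},\qquad \beta=0.345.$$
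For a finite union of disks $S$ we define the measure
$$\mu_S(X)=|X\cap S|+\beta\len(X\cap\partial S).$$

\subsection{Outline of the proof of Theorem~\ref{theorem:lower}}

We first explain informally where the extra points come from. Consider a curve made of counterclockwise arcs of unit circles whose centers form a separated set. By~\cite[Lemma~2.1]{golovanov}, if its endpoints are at least $1$ apart, then its length is at least $\pi/3$. Along a straight path with unit steps, every unit disk contributes an arc of length exactly $\pi/3$ to each side of the union. This allows one point on each side, and a middle row supplies the third point per step.

Now let the path turn by $\pi/6$ at a vertex $c$. The turn moves length $\pi/6$ from the inner side to the outer side. Suppose also that the side points of the two neighbors of $c$ are moved away from $c$ by $\pi/12$ along their circles. The two pieces of the boundary between these points then have lengths $\pi$ and $2\pi/3$, so the circle about $c$ can carry three points instead of two. The price is that, between consecutive turns, the rows must be shortened by $2\sin(\pi/12)\approx0.52$. The next lemma says that $36$ steps are enough for this.

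\begin{lemma}\label{lemma:link}
Let $c_i=(i,0)$. There are separated sets $Q$ and $Q^*$, a line $m$ through $c_0$, and a point $b\in m\cap Q\cap Q^*$ with the following properties, where $m'$ and $b'$ are the images of $m$ and $b$ under the central symmetry about $c_{18}$.
\begin{enumerate}[label=(\alph*)]
\item $Q$ is symmetric about $c_{18}$ and is strictly covered by $\{c_0,\ldots,c_{36}\}$. Besides $b$ and $b'$ it has $108$ points, all lying between $m$ and $m'$ at distance at least $1/2$ from both lines.
\item $Q^*$ is strictly covered by $\{c_0,\ldots,c_{18}\}$. Besides $b$ it has $57$ points, all lying on the same side of $m$ as $c_{18}$ at distance at least $1/2$ from $m$.
\end{enumerate}
\end{lemma}

We call $Q$ together with its path $c_0\ldots c_{36}$ a \emph{link}, and $Q^*$ together with its path $c_0\ldots c_{18}$ an \emph{end}.

\begin{proof}[Deriving Theorem~\ref{theorem:lower} from Lemma~\ref{lemma:link}]
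Reflect the link in $m$ and $m'$, and keep reflecting in the images of these lines. We obtain a sequence of parallel strips, each with a copy of the link. Adjacent copies share an endpoint of their paths and the point on their common line.

Choose $k$ consecutive lines, keep the $k-1$ links between them, and replace each of the two neighboring links by an end attached to the chosen line. This is possible on both sides because the link is centrally symmetric. Discard everything else. The paths form a connected set $C$ of $36(k-1)+2\cdot18+1=n$ points. It strictly covers the union $P$ of the remaining copies of $Q$ and $Q^*$, which has
$$108(k-1)+2\cdot57+k=3n+3+k$$
points.

The set $P$ is separated. Indeed, take two of its points that do not belong to a common link or end. If neither is on a chosen line, then one of these lines passes between them at distance at least $1/2$ from each. Otherwise a whole strip, of width at least $1$, lies between them.

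Finally, keep $C$ fixed and dilate $P$ about the origin by a factor $1+\varepsilon$. The new set is independent, and for small $\varepsilon>0$ it is still strictly covered by $C$.
\end{proof}

\subsection{Outline of the proof of Theorem~\ref{theorem:upper}}

We enlarge the unit disks to radius $\rho$. The first lemma below bounds the total measure of their union, and the second one says that each independent point uses a fixed amount of it.

\begin{lemma}\label{lemma:global}
Let $C$ be a connected set of $n$ points, let $t>1/2$, and put $\tau=\arcsin\frac1{2t}$. Then $S=\bigcup_{c\in C}B(c,t)$ satisfies
$$|S|\leq\pi t^2+(n-1)\left(\sqrt{t^2-1/4}+2t^2\tau\right),\qquad \len\partial S\leq2\pi t+4(n-1)t\tau.$$
\end{lemma}

\begin{lemma}\label{lemma:cell}
Let $H$ be the cell of a point $p$ of an independent set. Let $S$ be a union of finitely many disks which, together with $B(p,1/2)$, are in general position. If $S\supset B(c,\rho)$ for some $c$ with $|c-p|\leq1$, then $\mu_S(H)\geq\sqrt3/2$.
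\end{lemma}

\begin{proof}[Deriving Theorem~\ref{theorem:upper} from Lemmas~\ref{lemma:global} and~\ref{lemma:cell}]
Suppose that the unit disks about a connected set $C$ of $n$ points contain $N$ independent points. For all but finitely many $t>\rho$, Lemma~\ref{lemma:cell} applies to $S=\bigcup_{c\in C}B(c,t)$ and to each of the $N$ cells. Thus $N\sqrt3/2\leq|S|+\beta\len\partial S$. Applying Lemma~\ref{lemma:global} and letting $t\to\rho$, we get
$$\frac{\sqrt3}{2}N\leq\pi(\rho^2+2\rho\beta)+(n-1)\left(1+(2\rho^2+4\rho\beta)\arctan\frac12\right).$$
The right hand side is less than $6.351+2.875(n-1)$, so $N<3.32n+4.02$. Therefore $25N<83n+101$, and since both sides are integers, $25N\leq83n+100$.
\end{proof}

\section{Building a link and an end in Lemma~\ref{lemma:link}}

\subsection{The blocks}

Put $\eta=\sqrt3/2$ and consider the triangular block
$$T=\left\{(-1,\eta),\ (0,\eta),\ (1,\eta),\ (-\tfrac12,0),\ (\tfrac12,0),\ (0,-\eta)\right\}.$$
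It lies in $(\frac12,0)+\Lambda$, where $\Lambda$ is the lattice generated by $(1,0)$ and $(\frac12,\eta)$. Its points satisfy $|x|\leq\frac12+y/\sqrt3$.

Define $s_j$ and $y_j$ for $0\leq j\leq9$ by Table~\ref{table}, and extend them to $0\leq j\leq19$ by $s_{19-j}=-s_j$ and $y_{19-j}=y_j$. Let
$$T_j=\left\{\left(2j-1+s_j+x,\ (-1)^{j+1}(y+y_j-\eta)\right)\,\colon\,(x,y)\in T\right\}.$$
Thus the blocks point alternately up and down, and the long row of $T_j$ is at height $\pm y_j$. For $0\leq j\leq18$ put
$$u_j=1-s_j+s_{j+1},\qquad v_j=y_j+y_{j+1}-\sqrt3.$$
The table, in which we used $\sqrt3<1.7321$, shows that
\begin{equation}\label{eq:table}
s_j^2+y_j^2<1\qquad\text{and}\qquad u_j^2+v_j^2>1.
\end{equation}
For $j\geq10$ these inequalities follow by symmetry, as $u_{18-j}=u_j$ and $v_{18-j}=v_j$.

\begin{table}[h!]
\centering\small
\begin{tabular}{r|rr|r|rr|r}
$j$&$10^3s_j$&$10^3y_j$&$10^6(1-s_j^2-y_j^2)$&$10^3u_j$&$10^3v_j$&$10^6(u_j^2+v_j^2-1)$\\\hline
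0&269&963&270&981&198.9&1922\\
1&250&968&476&978&208.9&123\\
2&228&973&1287&976&218.9&493\\
3&204&978&1900&974&229.9&1530\\
4&178&984&60&971&239.9&393\\
5&149&988&1655&969&248.9&912\\
6&118&993&27&967&256.9&1086\\
7&85&996&759&966&261.9&1747\\
8&51&998&1395&965&264.9&1397\\
9&16&999&1743&968&265.9&7726
\end{tabular}
\caption{The last two columns are lower bounds; all other entries are exact}
\label{table}
\end{table}

\begin{observation}\label{obs:separated}
The blocks $T_0,\ldots,T_{19}$ are disjoint, and their union is separated.
\end{observation}

\begin{proof}
Each block is separated. Points of nonconsecutive blocks differ in abscissa by at least $2-2\cdot0.269>1$.

Consider the points of $T_j$ and $T_{j+1}$ that come from $(x,y)\in T$ and $(x',y')\in T$. Put $a=(a_x,a_y)=(2+x'-x,\ y+y')$. The distance between the two points is the length of
$$a+(u_j-1,\ v_j).$$
We have $a\in\Lambda$ and $a_x+a_y/\sqrt3\geq1$. Hence $a=(1,0)$, or $a=(\frac12,\eta)$, or $|a|\geq\sqrt3$. In the first case the distance exceeds $1$ by~\eqref{eq:table}. In the second case it is at least $\eta+v_j>1$. In the third case it is at least $\sqrt3-0.3>1$, because $|u_j-1|\leq0.035$ and $0<v_j<0.266$.
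\end{proof}

\begin{observation}\label{obs:covered}
The block $T_j$ is strictly covered by $\{c_{2j-2},c_{2j-1},c_{2j}\}$.
\end{observation}

\begin{proof}
The points of the long row are obtained from these three centers by adding $(s_j,\pm y_j)$, so~\eqref{eq:table} applies. The squared distance from $c_{2j-1}$ to a point of the middle row is less than $0.77^2+0.14^2$, and to the remaining point it is less than $0.27^2+0.77^2$. Both numbers are less than $1$.
\end{proof}

\subsection{The link}

Let $b=(s_0,-y_0)\in T_0$, and let $m$ be the line through $c_0$ and $b$. The symmetry about $c_{18}$ exchanges $T_j$ and $T_{19-j}$, so $b'\in T_{19}$. Define
$$Q=\{b,b'\}\cup T_1\cup\ldots\cup T_{18}.$$
This set is symmetric about $c_{18}$. It is separated and strictly covered by $\{c_0,\ldots,c_{36}\}$, by the two observations and the inequality $|b|<1$.

The function $\lambda(x,y)=0.963x+0.269y$ vanishes on $m$, and its gradient has length less than $1$. Thus a point with $\lambda\geq1/2$ is on the same side of $m$ as $c_{18}$, at distance at least $1/2$ from $m$. At the leftmost point of $T_1$ we have
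$$\lambda(0.250,\,0.968)=0.501142.$$
At the point $(0.75,\,y_1-\eta)$ of $T_1$ we have $\lambda>0.72$. All other points of $T_1,\ldots,T_{18}$ have $x>1$ and $|y|<1$, and hence $\lambda>0.69$. The corresponding statement for $m'$ follows by symmetry, and (a) is proved.

\subsection{The end}

In this subsection we use coordinates with the origin at $c_{18}$. The rightmost point of $T_9$ is $a_0=(0.016,\,0.999)$. Put
$$a_1=(0.875,\,0.484),\qquad a_2=(0.856,\,-0.516),\qquad a_3=(-0.020,\,-0.999),$$
and define
$$Q^*=\{b\}\cup T_1\cup\ldots\cup T_9\cup\{a_1,a_2,a_3\}.$$
The squared norms of the three new points are $0.999881$, $0.998992$ and $0.998401$. So they are strictly covered by $c_{18}$, and in particular are far from $m$.

It remains to check that $Q^*$ is separated. We have
$$|a_0-a_1|^2=1.003106,\qquad|a_1-a_2|^2=1.000361,\qquad|a_2-a_3|^2=1.000665,$$
while nonconsecutive points $a_i$ differ in ordinate by more than $1$. All other points of $Q^*$ have abscissa at most $-0.484$, so they are at distance more than $1$ from $a_1$ and $a_2$. With one exception, each of them has either abscissa less than $-1.9$ or ordinate greater than $0.13$, and so is at distance more than $1$ from $a_3$. The exception is the point $(-0.984,\ 0.999-\sqrt3)$ of $T_9$, whose squared distance from $a_3$ is
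$$0.964^2+(1.998-\sqrt3)^2>0.964^2+0.26594^2>1.00002.$$
This proves Lemma~\ref{lemma:link}, and with it Theorem~\ref{theorem:lower}.

\section{Proof of Lemma~\ref{lemma:global}}

For the area we follow~\cite{funke}, and the same induction handles the length. Order $C$ so that each point after the first is within distance $1$ of an earlier point, and add the disks one by one. Let $S'$ be the current union and $B$ the next disk. The set $\partial S'\cap\partial B$ is finite, so
\begin{align*}
|S'\cup B|&=|S'|+\pi t^2-|S'\cap B|,\\
\len\partial(S'\cup B)&=\len\partial S'+2\pi t-\len\partial(S'\cap B).
\end{align*}
The set $S'\cap B$ contains a lens $M$ which is the intersection of two disks of radius $t$ with centers exactly $1$ apart. We have
$$|M|=\pi t^2-2t^2\tau-\sqrt{t^2-1/4},\qquad\len\partial M=2\pi t-4t\tau.$$
Every outward normal ray of $M$ meets $\partial(S'\cap B)$. Thus the nearest point projection onto $M$, which is $1$-Lipschitz, maps $\partial(S'\cap B)$ onto $\partial M$. Hence both the area and the perimeter of $S'\cap B$ are at least those of $M$, and the lemma follows.

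\section{The local inequalities imply Lemma~\ref{lemma:cell}}

From now on $p$ is the origin and $D=B(p,1/2)$. We treat $H\setminus D$ and $D$ separately.

\subsection{The outer part of a cell}

We identify the points of $\partial D$ with their polar angles. Let $R(\varphi)$ be the distance from $p$ to $\partial H$ in the direction $\varphi$, and put
$$e(\varphi)=\frac{R(\varphi)^2-1/4}{2}\in\left[0,\frac1{24}\right],\qquad\omega=\frac{\sqrt3}{4\pi}-\frac18=0.012832\ldots$$
The part of $H\setminus D$ seen from $p$ in a set of directions $A$ has area $\int_Ae$. The constant $\omega$ is chosen so that $\pi/4+2\pi\omega=\sqrt3/2$.

The first assertion below is the classical bound $|H|\geq\sqrt3/2$; see~\cite{fejestoth}. The second one is a version for a part of the cell.

\begin{observation}\label{obs:ring}
We have $\int_0^{2\pi}(e-\omega)\geq0$. Moreover, let $A\subset\partial D$ be an arc whose angle is between $\pi$ and $8\pi/5$, and let $d_1,d_2$ be the distances from its endpoints to $\partial H$. Then
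$$\int_A(e-\omega)\geq-0.0018-\frac{d_1+d_2}{5}.$$
\end{observation}

\begin{proof}
The cell is obtained from the open disk of radius $1/\sqrt3$ by cutting off caps along perpendicular bisectors. These caps are disjoint, because three independent points do not fit in an open disk of radius $1/\sqrt3$. In the directions that meet no cap we have $e=1/24>\omega$.

Divide the other directions into intervals, one for each half of each chord. If the chord is at distance $a>1/2$ from $p$, then such an interval has angle $\psi_0\leq\pi/6$, where $\cos\psi_0=\sqrt3a$. The corresponding part of $H$ is a right triangle of area
$$\frac{\sin2\psi_0}{12}\geq\frac{\sqrt3}{4\pi}\psi_0=\left(\frac18+\omega\right)\psi_0.$$
So the mean of $e$ on each interval is at least $\omega$, which proves the first assertion.

For the second one, only the intervals containing an endpoint $x$ of $A$ matter, and no interval contains both endpoints. The function $e$ increases from the midpoint of a chord towards its end. Hence, if $A$ contains the part of the interval between $x$ and the end of the chord, this part contributes a nonnegative amount. Otherwise $A$ contains the part between the midpoint and $x$. If its angle is $\psi$, it contributes at least $-\omega\psi$.

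In the latter case $\dist(x,\partial H)\geq\sin^2(\psi/2)$. Indeed, the distance from $x$ to the line of this chord is $a-\frac12\cos\psi\geq\sin^2(\psi/2)$. For any other chord, at distance $a'$ from $p$, the direction of $x$ is not interior to the angle it subtends. So the distance from $x$ to its line is at least $a'-\frac{\sqrt3}{2}a'\geq\sin^2(\pi/12)$. The distance from $x$ to the outer circle is $1/\sqrt3-1/2>\sin^2(\pi/12)$.

Since $\sin^2(\psi/2)\geq0.24\psi^2$ on $[0,\pi/6]$, we conclude that
$$\omega\psi-\frac{\dist(x,\partial H)}5\leq\omega\psi-0.048\psi^2\leq\frac{\omega^2}{0.192}<0.0009.$$
It remains to add these estimates for the two endpoints.
\end{proof}

\subsection{Pockets}

Choose the axes so that the point $c$ from Lemma~\ref{lemma:cell} lies on the segment from $p$ to $o=(0,-1)$. Put $L=D\cap B(o,\rho)$. A point of $L$ is within distance $\rho$ of both $p$ and $o$, and hence of $c$. Thus $L\subset S$.

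The circle $\partial B(o,\rho)$ passes through $(\pm\frac12,0)$. So $L$ is the union of the lower half of $D$ and the part of $B(o,\rho)$ above the horizontal axis, and
\begin{equation}\label{eq:lens}
|L|=\frac\pi8+\frac54\arctan\frac12-\frac12>0.472.
\end{equation}

By general position, $\partial S$ is a disjoint union of simple closed curves that cross $\partial D$ transversally. Let $X$ be the component of $S\cap D$ containing $L$. We call the components of $D\setminus X$ \emph{pockets}. A pocket $Z$ is separated from $X$ by a single component of $\partial S\cap D$, which we call its \emph{border}. We denote the length of the border by $\ell(Z)$.

The border is either a closed curve inside $D$ or a simple arc with endpoints on $\partial D$. Accordingly, $J(Z)=Z\cap\partial D$ is either empty or an arc. Let $\theta(Z)$ be its angle. Since $J(Z)$ misses $L$, we have $0\leq\theta(Z)\leq\pi$. Comparing the border with the chord of $J(Z)$ gives
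\begin{equation}\label{eq:chord}
\ell(Z)\geq\sin\frac{\theta(Z)}2.
\end{equation}

\begin{observation}\label{obs:decomposition}
Let $\ell_0$ be the length of the part of $H\cap\partial S$ that belongs to no border. Then
$$\mu_S(H)\geq\frac\pi4+\int_0^{2\pi}e+\sum_Z\left(\beta\ell(Z)-|Z|-\int_{J(Z)}e\right)+\frac{\ell_0}{4}.$$
\end{observation}

\begin{proof}
We have $|S\cap D|\geq|X|=\pi/4-\sum_Z|Z|$. In a direction outside all the arcs $J(Z)$, the radial segment from $\partial D$ to $\partial H$ starts in $S$, so it stays in $S$ unless it meets $\partial S$. The directions of the points of $(H\setminus D)\cap\partial S$ have total angle at most $2\ell_0$. As $e\leq1/24$, we get
$$|S\cap(H\setminus D)|\geq\int_0^{2\pi}e-\sum_Z\int_{J(Z)}e-\frac{\ell_0}{12}.$$
Now add the length term $\beta(\ell_0+\sum_Z\ell(Z))$ and use $\beta-1/12>1/4$.
\end{proof}

A pocket is \emph{narrow} if $\theta(Z)\leq2\pi/5$, and \emph{wide} otherwise. In the following two local inequalities we write $\ell=\ell(Z)$ and $\theta=\theta(Z)$.

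\begin{claim}\label{claim:narrow}
If $Z$ is narrow and $\ell\leq1.15$, then
$$\beta\ell-|Z|-\frac{\theta}{24}\geq\max\left(0,\ \frac\ell4-0.3\ell^2\right).$$
\end{claim}

\begin{claim}\label{claim:wide}
If $Z$ is wide, then $\beta\ell-|Z|\geq\omega\theta+0.0019$.
\end{claim}

\begin{proof}[Claims~\ref{claim:narrow} and~\ref{claim:wide} imply Lemma~\ref{lemma:cell}]
If $\len(H\cap\partial S)\geq1.15$, then~\eqref{eq:lens} gives $\mu_S(H)>0.472+1.15\beta>\sqrt3/2$. So assume that this length is less than $1.15$.

If all pockets are narrow, then every term of the sum in Observation~\ref{obs:decomposition} is nonnegative by Claim~\ref{claim:narrow}. In this case Observation~\ref{obs:ring} gives $\mu_S(H)\geq\pi/4+2\pi\omega=\sqrt3/2$.

Now let $Z$ be a wide pocket. By~\eqref{eq:chord}, the border of a wide pocket is longer than $\sin(\pi/5)>0.587$. Hence all other pockets are narrow, and
$$\ell'=\len(H\cap\partial S)-\ell(Z)<\frac23.$$
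By Claim~\ref{claim:narrow}, the narrow pockets and the term $\ell_0/4$ together contribute at least
\begin{equation}\label{eq:rest}
\frac{\ell'}4-0.3\ell'^2\geq\frac15\min\left(\ell',\frac16\right)
\end{equation}
to the bound of Observation~\ref{obs:decomposition}.

Let $A=\partial D\setminus J(Z)$, and let $d_1,d_2$ be as in Observation~\ref{obs:ring}. Then $d_1+d_2\leq2/\sqrt3-1<1/6$. The border of $Z$ is a part of a simple closed curve in $\partial S$, and the rest of this curve also joins the endpoints of $A$. If it stays in $H$, then $\ell'>0.587$, which is impossible. So it leaves $H$, and its initial and final portions in $H$ show that $\ell'\geq d_1+d_2$. Therefore~\eqref{eq:rest} is at least $(d_1+d_2)/5$.

Using Observation~\ref{obs:ring} and Claim~\ref{claim:wide}, we obtain
\begin{align*}
\mu_S(H)&\geq\frac\pi4+\int_Ae+\frac{d_1+d_2}{5}+\beta\ell(Z)-|Z|\\
&\geq\frac\pi4+\omega(2\pi-\theta(Z))-0.0018+\omega\theta(Z)+0.0019>\frac{\sqrt3}2.\qedhere
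\end{align*}
\end{proof}

\section{Proof of Claims~\ref{claim:narrow} and~\ref{claim:wide}}

\subsection{Case of a narrow pocket}

Let $h=\sin(\theta/2)$ be the length of the chord of $J(Z)$, so that $h\leq\min(\ell,0.588)$. The line of this chord divides $Z$ into two parts. One of them lies in the circular segment under $J(Z)$, of area $(\theta-\sin\theta)/8$. The other is bounded by the line and by pieces of the border. Reflecting it in the line and applying the isoperimetric inequality, we see that its area is at most $\ell^2/(2\pi)$. If $\theta=0$, then the isoperimetric inequality gives this bound for $Z$ itself.

The ratios $(\theta-\sin\theta)/h^2$ and $\theta/h$ increase with $\theta$, since circular segments over a fixed chord are nested. Evaluating them at $\theta=2\pi/5$, we get
$$|Z|+\frac\theta{24}\leq\frac{\ell^2}{2\pi}+0.111h^2+0.09h.$$
The right hand side is at most $0.271\ell^2+0.09\ell$. For $\ell\leq1.15$ it is also at most $(0.184+0.066+0.09)\ell\leq\beta\ell$. These two estimates prove Claim~\ref{claim:narrow}.

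\subsection{Case of a wide pocket, general observations}

For a compact set $Y$, let $Y_\beta$ be the set of points within distance $\beta$ of $Y$. We will estimate $|(D\setminus Z)_\beta|$ from both sides. The upper estimate is the well-known extension of Steiner's formula to nonconvex regions (see, for example,~\cite{nagy}); we include a short proof.

\begin{observation}\label{obs:steiner}
Let $Y$ be a closed region bounded by a simple closed curve made of finitely many circular arcs that meet nontangentially. Then $|Y_\beta|\leq|Y|+\beta\len\partial Y+\pi\beta^2$.
\end{observation}

\begin{proof}
By approximation, it suffices to prove the inequality for simple polygons and arbitrary $\beta>0$. For a triangle it is an equality. Any other polygon is cut by a diagonal $I$ into polygons $Y'$ and $Y''$ with fewer vertices. Since $I_\beta\subset Y'_\beta\cap Y''_\beta$, we have
$$|Y_\beta|\leq|Y'_\beta|+|Y''_\beta|-(2\beta\len I+\pi\beta^2),$$
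and induction applies.
\end{proof}

For the lower estimate, put
$$r=\sqrt{\tfrac14+2\omega+\beta^2}=0.62824\ldots,\qquad E=B(p,r),$$
and consider the crescents
$$K_1=B(z_0,\beta)\setminus E,\qquad K_2=E\setminus B(o,\rho+\beta),$$
where $z_0$ is any point of $\partial D$. Their areas are computed in Appendix~A, and they satisfy
\begin{equation}\label{eq:crescents}
|K_1|-|K_2|>0.0019.
\end{equation}

\begin{observation}\label{obs:inside}
$|L_\beta\cap E|\geq\pi r^2-|K_2|$.
\end{observation}

\begin{proof}
We show that every point $z=(x,y)$ of $E\cap B(o,\rho+\beta)$ belongs to $L_\beta$. If $y\leq0$, then $z$ is within distance $r-1/2<\beta$ of the lower half of $D$.

If $y>0$ and $|x|\leq(1+y)/2$, then the segment $oz$ crosses the horizontal diameter of $D$. So either $z\in L$, or this segment leaves $B(o,\rho)$ at a point of $L$, which is within distance $\beta$ of $z$.

In the remaining case $1/2<(1+y)/2<|x|<0.63$, so $0<y<0.26$. The distance from $z$ to one of the points $(\pm\frac12,0)\in L$ is then less than $\sqrt{0.13^2+0.26^2}<\beta$.
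\end{proof}

\begin{observation}\label{obs:outside}
Let $A\subset\partial D$ be a closed arc of angle $2\pi-\theta$, where $2\pi/5\leq\theta\leq\pi$. Then
$$|A_\beta\setminus E|\geq(2\pi-\theta)\left(\frac\beta2-\omega\right)+|K_1|.$$
\end{observation}

\begin{proof}
The set $A_\beta\setminus E$ contains all points $z$ with $r<|z|\leq1/2+\beta$ whose directions belong to $A$. Their area is the first summand.

It also contains the crescent $B(z_0,\beta)\setminus E$ for each endpoint $z_0$ of $A$. For a point $z$ of this crescent, the law of cosines gives
$$\cos\angle zpz_0\geq|z|+\frac{1/4-\beta^2}{|z|}\geq r+\frac{1/4-\beta^2}{r}=\frac{1/2+2\omega}{r}>0.83>\cos\frac\pi5.$$
The line $pz_0$ bisects the crescent. Since $\theta\geq2\pi/5$, the two halves facing away from $A$ are disjoint from each other and from the points already counted. Together they have area $|K_1|$.
\end{proof}

\subsection{Case of a wide pocket, finishing the proof}

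Let $Y=D\setminus Z$. This region contains $L$, and it is bounded by the border of $Z$ and the arc $A=\partial D\setminus J(Z)$. By Observation~\ref{obs:steiner},
$$|Y_\beta|\leq\frac\pi4-|Z|+\beta\left(\ell+\frac{2\pi-\theta}2\right)+\pi\beta^2.$$
By Observations~\ref{obs:inside} and~\ref{obs:outside},
$$|Y_\beta|\geq\pi r^2-|K_2|+(2\pi-\theta)\left(\frac\beta2-\omega\right)+|K_1|.$$
Since $\pi r^2=\pi/4+2\pi\omega+\pi\beta^2$, these inequalities give
$$\beta\ell-|Z|\geq\omega\theta+|K_1|-|K_2|.$$
Now Claim~\ref{claim:wide} follows from~\eqref{eq:crescents}.

\section{Discussion}

The function $g$ is nondecreasing, so the two theorems give
$$3+\frac1{36}\leq\liminf_{n\to\infty}\frac{g(n)}n\leq\limsup_{n\to\infty}\frac{g(n)}n\leq3.32.$$
We have not determined the exact growth rate, and we do not know whether $37$ is the smallest $n$ with $g(n)>3n+3$. On the algorithmic side, any method that returns a connected dominating set of at most $2\alpha$ vertices, such as that of~\cite{waf}, returns at most $6.64\gamma_c+8$ vertices on a unit disk graph.

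\begin{appendices}

\section{Proof of inequality~\eqref{eq:crescents}}

Consider two disks with radii $r_1<r_2$ whose centers are at distance $\delta$ and whose boundaries cross. Put
$$t=\frac{r_2^2-r_1^2-\delta^2}{2\delta},\qquad w=\sqrt{r_1^2-t^2},$$
and suppose that $t>0$. The common chord has length $2w$ and lies at distances $t$ and $t+\delta$ from the centers. The part of the smaller disk outside the larger one is the difference of two circular segments over this chord. So its area is
$$r_1^2\varphi_1-r_2^2\varphi_2+w\delta,\qquad\text{where }\ \varphi_1=\arctan\frac wt,\quad\varphi_2=\arctan\frac w{t+\delta}.$$

For $K_1$ we have $(r_1,r_2,\delta)=(\beta,r,\frac12)$ and $t=2\omega$. For $K_2$ we have $(r_1,r_2,\delta)=(r,\rho+\beta,1)$ and $t=\rho\beta-\omega$. The values, rounded to six decimal places, are as follows.
\begin{center}
\begin{tabular}{c|ccccc}
&$r_1^2$&$r_2^2$&$w$&$\varphi_1$&$\varphi_2$\\\hline
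$K_1$&0.119025&0.394689&0.344044&1.496338&0.579528\\
$K_2$&0.394689&2.140468&0.505611&0.935342&0.352869
\end{tabular}
\end{center}
Thus, with errors less than $5\cdot10^{-6}$, we have $|K_1|\approx0.121390$ and $|K_2|\approx0.119477$. It follows that $|K_1|-|K_2|>0.0019$.

\end{appendices}

\end{document}
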